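\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}

\DeclareMathOperator{\walk}{walk}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\relpow}[1]{^{\circ #1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the local loop lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of Ol\v s\'ak's local loop lemma.
  The substitution that produces the loop is obtained by labelling the
  rotation classes of words with closed walks and then repairing the
  missing edges, one word at a time. We also extend the lemma to all
  strongly connected digraphs of algebraic length~1.
\end{abstract}

\section{Introduction}

A loop lemma says that a digraph which is sufficiently connected, and
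is preserved by a suitable operation, must have a loop. The best known
one, due to Barto, Kozik and Niven~\cite{BKN}, concerns finite digraphs
and Taylor operations. For infinite undirected graphs, Ol\v s\'ak proved
a loop lemma that assumes absorption at every non-isolated vertex, and
he used it to find the weakest nontrivial idempotent
equations~\cite{Weakest}. Further infinite loop lemmata based on
absorption appear in~\cite{BKTV}.

Ol\v s\'ak later discovered that a single suitable edge for each
coordinate of the operation is enough. This is the main theorem
of~\cite{Local}, and our purpose is to give it a simpler proof. We write
$[n]=\{0,\ldots,n-1\}$.

\begin{theorem}[local loop lemma, {\cite[Theorem 1.4]{Local}}]
  \label{main}
  Let $\G$ be a digraph on a possibly infinite set $A$, let
  $t\colon A^n\to A$, and let $\alpha_{i,j}\in A$ for $i,j\in[n]$.
  Suppose that
  \begin{enumerate}
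  \item the operation $t$ is idempotent,
  \item $t$ and $\G$ are compatible,
  \item either $\G$ is strongly connected and has a closed walk of each
    length $k\geq 2$, or $\G$ is undirected, connected and not bipartite,
  \item $\alpha_{i,i}\to t(\alpha_{i,0},\ldots,\alpha_{i,n-1})$ is an
    edge of $\G$ for each $i\in[n]$.
  \end{enumerate}
  Then $\G$ has a loop.
\end{theorem}

The only earlier proof of the full statement that we know of is the
original one, and we keep its strategy. The variables of a star power of
$t$ are indexed by words, and one looks for a substitution in which
shifting a word corresponds to moving along an edge. Periodic words are
sent to closed walks, and constant words are handled by~(4). The two
preliminary reductions, to the directed case and to a finite
subdigraph, are also taken from~\cite{Local}.

The difficulty lies in finding the substitution. In~\cite{Local},
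subwords receive priorities, and walks are interpolated between the
local maxima of the priority. The periodicity lemma and ten auxiliary
lemmas and corollaries then show that these maxima are neither too close
nor too far apart, and that they behave well under the shift. We replace
all of this by three observations.
\begin{itemize}
\item Overwriting a stretch of a sequence of vertices by a walk with the
  same endpoints never destroys an edge. So missing edges can be
  repaired in successive rounds, and different rounds need no
  coordination.
\item If the repairs use walks of length $K$, we first label the words
  of length $K!$ so that rotation follows edges. A word that still needs
  repair then has no period below $K$, so the repairs within one round
  do not collide.
\item By idempotency, assumption~(4) can be applied in the middle of the
  star power, and not only next to its leaves. So the ends of the word
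  need no special treatment.
\end{itemize}

The construction has relatives in symbolic dynamics.
Proposition~\ref{f-exists} below is close in spirit to Boyle's extension
lemma~\cite{Boyle}, which rests on Krieger's marker
lemma~\cite{Krieger}. Defining a block code in finitely many stages, and
gluing configurations by a local rule, are familiar techniques there;
see for example~\cite{BMP,PS}. The partition of words into rotation
classes is the cycle structure of the pure cycling
register~\cite{Golomb}. We use no result of these works, or
of~\cite{Local}.

\subsection{Outline}

Section~\ref{prelim} fixes the notation, and Section~\ref{main-sec}
proves Theorem~\ref{main}. Section~\ref{strong-sec}, which is not needed
for that proof, weakens assumptions (3) and~(4). In particular it
establishes the extension to algebraic length~1 proposed at the end
of~\cite{Local}. Section~\ref{conclusion} contains closing remarks.

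\section{Preliminaries and notation}
\label{prelim}

\subsection{Words, sequences}

All words are over the alphabet $[n]$. The constant word consisting of
$k$ letters $i$ is written $i^k$. Let $X=[n]^\Z$ be the set of two-sided
sequences, and define the \emph{shift} $\sigma\colon X\to X$ by
$(\sigma x)_p=x_{p+1}$. We put $x[p:q]=x_px_{p+1}\ldots x_{q-1}$. A word
$v$ of length $k$ \emph{occurs at} $p$ in $x$ if $x[p:p+k]=v$.

\subsection{Operations, star powers}

Let $t\colon A^n\to A$ be \emph{idempotent}, that is,
$t(a,\ldots,a)=a$ for all $a\in A$. The \emph{star power} $t^{*N}$ is
computed by the complete $n$-ary tree of depth $N$ with $t$ at each
inner node. Its variables are the leaves, which we name by the words of
length $N$, read from the root.

A \emph{substitution} is a function $f\colon X\to A$ that depends on
only finitely many coordinates. For $p\in\Z$ put
\[
  (t_pf)(x)=t\bigl(f(x^{p,0}),\ldots,f(x^{p,n-1})\bigr),
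\]
where $x^{p,j}$ is $x$ with the letter at $p$ replaced by $j$. If $f$
depends only on $x_a,\ldots,x_b$, then $t_at_{a+1}\cdots t_bf$ is
constant, and we call its value $t^*(f)$. This is the result of
$t^{*(b-a+1)}$ when $f(x)$ is placed at the leaf $x_a\ldots x_b$.

By idempotency, $t_pg=g$ whenever $g$ does not depend on $x_p$. Hence
$t^*(f)$ does not depend on the choice of $a$ and $b$. Evaluating
$f\circ\sigma$ over the coordinates $a+1,\ldots,b+1$ gives the same tree
with the same values at the leaves, so
\begin{equation}
  \label{shift}
  t^*(f\circ\sigma)=t^*(f).
\end{equation}

\subsection{Digraphs}

We write $u\to v$ for an edge, and call an edge $u\to u$ a \emph{loop}.
A digraph is \emph{undirected} if its edge relation is symmetric. A
\emph{walk} of length $k\geq1$ is a sequence $u_0\to\cdots\to u_k$, and
it is \emph{closed} if $u_0=u_k$. A digraph is \emph{strongly connected}
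if every vertex can be reached from every other by a walk. The power
$\G\relpow m$ has an edge $u\to v$ when $\G$ has a walk of length $m$
from $u$ to $v$.

The digraph $\G$ is \emph{compatible} with $t$ if $u_j\to v_j$ for all
$j\in[n]$ implies $t(u_0,\ldots,u_{n-1})\to t(v_0,\ldots,v_{n-1})$.
Compatibility passes to the powers of $\G$ and to the star powers
of~$t$. We need one standard fact.

\begin{lemma}
  \label{long-walks}
  Suppose that the lengths of the closed walks of a strongly connected
  digraph have greatest common divisor~$1$. Then for any vertices $u,v$
  there are walks from $u$ to $v$ of all sufficiently large lengths.
\end{lemma}
\begin{proof}
  Take finitely many closed walks whose lengths have greatest common
  divisor~1, and a walk from $u$ to $v$ that meets them all. Detours
  lengthen this walk by any non-negative integer combination of those
  lengths, and every large integer is such a combination.
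\end{proof}

\section{Proof of the local loop lemma}
\label{main-sec}

The theorem follows from a statement about digraphs alone.

\begin{proposition}
  \label{f-exists}
  Let $\G$ be a strongly connected digraph with a closed walk of each
  length $k\geq2$, and let $\alpha_{i,j}$, $i,j\in[n]$, be vertices of
  $\G$. There are a substitution $f$ and an integer $W\geq1$ such that,
  once the letters $x_p$ with $p<W$ are fixed, one of the following
  holds.
  \begin{enumerate}
  \item[(a)] For all choices of the remaining letters,
    $f(x)\to f(\sigma x)$.
  \item[(b)] There is $i\in[n]$ such that, for all choices of the
    remaining letters, $f(x)=\alpha_{i,i}$ and
    $f(\sigma x)=\alpha_{i,x_W}$.
  \end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
  Assume first that $\G$ satisfies the first alternative of~(3). Take
  $f$ and $W$ from Proposition~\ref{f-exists}, and let $g=f\circ\sigma$.
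  Choose $r\geq W$ so that $f$ and $g$ depend only on
  $x_{-r},\ldots,x_r$, and put
  \[
    f'=t_Wt_{W+1}\cdots t_rf,\qquad g'=t_Wt_{W+1}\cdots t_rg.
  \]
  These operators vary only letters at positions $p\geq W$. It follows
  that $f'(x)\to g'(x)$ for every $x$. Indeed, in case~(a) this is
  compatibility. In case~(b), idempotency gives $f'(x)=\alpha_{i,i}$ and
  $g'(x)=t(\alpha_{i,0},\ldots,\alpha_{i,n-1})$, so the edge is the one
  in~(4). Now apply $t_{-r}\cdots t_{W-1}$ to $f'$ and $g'$.
  Compatibility gives $t^*(f)\to t^*(g)$, and by~\eqref{shift} this edge
  is a loop.

  Next let $\G$ be undirected, connected and not bipartite. It has
  closed walks of all even lengths and of all large odd lengths. If it
  has no loop, there is a largest $m\geq1$ that is not the length of a
  closed walk, and $m$ is odd. Walking back and forth along an edge
  shows that $\G\relpow m$ contains $\G$, so it is strongly connected
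  and satisfies~(4). It is compatible with $t$, and by the choice of $m$
  it has closed walks of all lengths $k\geq2$ but no loop. This
  contradicts the first case.
\end{proof}

To prove Proposition~\ref{f-exists}, we work in a part of $\G$ where
walks of one fixed length join all pairs of vertices.

\begin{lemma}
  \label{finite}
  In the setting of Proposition~\ref{f-exists}, there are a subdigraph
  $\HH$ of $\G$ and an integer $K\geq3$ such that $\HH$ contains all
  $\alpha_{i,j}$, has a closed walk of each length $k\geq2$, and has a
  walk of each length $k\geq K$ from $u$ to $v$ for all $u,v\in\HH$.
\end{lemma}
\begin{proof}
  Take a finite strongly connected subdigraph containing all
  $\alpha_{i,j}$ and closed walks of lengths 2 and~3. By
  Lemma~\ref{long-walks}, it lacks closed walks of only finitely many
  lengths $k\geq2$. Add a closed walk of each such length, together with
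  walks to it and back. The result $\HH$ is finite and strongly
  connected, so Lemma~\ref{long-walks}, applied to each pair of its
  vertices, provides $K$.
\end{proof}

\subsection{Construction of the substitution}

Take $\HH$ and $K$ from Lemma~\ref{finite}, and set $W=K!$. For all
$u,v\in\HH$, fix a walk $\walk(u,v)$ of length $K$ from $u$ to $v$
in~$\HH$.

\paragraph{Labels.}
Let $\rho(w_0w_1\ldots w_{W-1})=w_1\ldots w_{W-1}w_0$ be the rotation of
words of length $W$. We choose $\nu\colon[n]^W\to\HH$ so that
\begin{align}
  \nu(w)&\to\nu(\rho w)
    &&\text{for every non-constant word $w$,}\label{rotate}\\
  \nu(i^{W-1}j)&=\alpha_{i,j}
    &&\text{for all $i,j\in[n]$.}\label{alpha}
\end{align}
To do so, put $\nu(i^W)=\alpha_{i,i}$. Every other orbit of $\rho$ has
some size $k\geq2$, and we map it, in cyclic order, onto a closed walk
of length $k$. The words $i^{W-1}j$ with $i\neq j$ lie in distinct
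orbits, each of size $W\geq K$. For the orbit of $i^{W-1}j$ we can
therefore use a closed walk starting at $\alpha_{i,j}$, which
gives~\eqref{alpha}.

\paragraph{Bad words.}
Call a word $v=v_0\ldots v_W$ of length $W+1$ \emph{bad} if
$v_0\neq v_W$ and $v_0\ldots v_{W-1}$ is not constant. Two occurrences
of the same bad word in a sequence are at least $K$ positions apart.
Indeed, occurrences at distance $d$ with $0<d<K$ would give
$v_0=v_d=v_{2d}=\cdots=v_W$, because $d$ divides $W$.

\paragraph{Repairs.}
Given $x\in X$, start with the sequence of vertices
\[
  y_q=\nu\bigl(x[q:q+W]\bigr),\qquad q\in\Z.
\]
Go through the finitely many bad words in a fixed order, performing one
round for each. The round for $v$ is the following.
\begin{quote}
  Simultaneously for all positions $p$ at which $v$ occurs in $x$,
  replace $y_p,y_{p+1},\ldots,y_{p+K}$ by $\walk(y_p,y_{p+K})$.
\end{quote}
This is well defined: the stretches replaced in one round share at most
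their endpoints, and the endpoints keep their values. Let $f(x)$ be the
value of $y_0$ after the last round.

Each round computes the new $y_q$ from the letters and old vertices
within a bounded distance of $q$, by a rule that is the same for all
$q$. There are finitely many rounds. Hence $f$ depends on finitely many
coordinates, and the final value of $y_1$ is $f(\sigma x)$.

\subsection{Verification}

\begin{proof}[Proof of Proposition~\ref{f-exists}]
  Call $x$ \emph{repaired} if some bad word occurs in $x$ at a position
  $p$ with $-K<p\leq0$. If $v$ occurs at such a position, then the round
  for $v$ makes $y_0,y_1$ consecutive vertices of a walk. If it does
  not, that round changes neither $y_0$ nor $y_1$. Therefore
  \begin{itemize}
  \item if $x$ is repaired, then $f(x)\to f(\sigma x)$;
  \item otherwise $f(x)=\nu(x[0:W])$ and $f(\sigma x)=\nu(x[1:W+1])$.
  \end{itemize}
  Now fix the letters $x_p$ with $p<W$.

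  Suppose that $x[0:W]$ is not constant, and choose the remaining
  letters arbitrarily. If $x$ is repaired, we have the edge
  $f(x)\to f(\sigma x)$. If not, then $x[0:W+1]$ is not bad, so
  $x_W=x_0$. Thus $x[1:W+1]$ is the rotation of $x[0:W]$, and the edge
  comes from~\eqref{rotate}. So (a) holds.

  Suppose that $x[0:W]=i^W$. Then no bad word occurs at $0$, and a bad
  word occurring at a negative position involves only the fixed letters.
  So either $x$ is repaired for all choices of the remaining letters,
  and (a) holds, or it is repaired for none, and (b) holds
  by~\eqref{alpha}.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{Strong local loop lemma}
\label{strong-sec}

An \emph{$i$-translation} of $t$ is a map
$z\mapsto t(c_0,\ldots,c_{i-1},z,c_{i+1},\ldots,c_{n-1})$ with constants
$c_j\in A$. Write $u\preceq_i v$ if $v$ is obtained from $u$ by finitely
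many $i$-translations. Assumption~(4) supplies, for each $i$, an edge
$u\to v$ with $u\preceq_i v$. Ol\v s\'ak showed that this weaker
assumption suffices~\cite[Theorem 5.1]{Local}. We observe that it is
inherited by the powers of $\G$, which lets us weaken~(3) as well. A
digraph has \emph{algebraic length~1} if it has no homomorphism to a
directed cycle of length $d\geq2$.

\begin{theorem}
  \label{strong}
  Let $\G$ be a strongly connected digraph of algebraic length~$1$,
  compatible with an idempotent $n$-ary operation $t$. If for each
  $i\in[n]$ there is an edge $u\to v$ with $u\preceq_i v$, then $\G$ has
  a loop.
\end{theorem}
\begin{proof}
  No $d\geq2$ divides the lengths of all closed walks, since otherwise
  the distance from a fixed vertex, taken modulo $d$, would be a
  homomorphism to the directed $d$-cycle. So Lemma~\ref{long-walks}
  applies. Suppose that $\G$ has no loop, and let $m\geq1$ be the
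  largest integer that is not the length of a closed walk. Then
  $\G\relpow m$ is strongly connected and has closed walks of all
  lengths $k\geq2$, but no loop.

  Let $u\to v$, where $v=\tau(u)$ for a composition $\tau$ of
  $i$-translations. Obtain $\tau'$ from $\tau$ by replacing each
  constant with one of its out-neighbours. Compatibility gives
  $v=\tau(u)\to\tau'(v)$, and $v\preceq_i\tau'(v)$. Repeating this step,
  we find for each $i$ an edge $a_i\to b_i$ of $\G\relpow m$ with
  $a_i\preceq_i b_i$.

  We finish with the pigeonhole argument of~\cite[Theorem 5.1]{Local}.
  Choose $\ell\geq1$ so that each $b_i$ is obtained from $a_i$ by at
  most $\ell$ $i$-translations, and let $s=t^{*(n\ell)}$. Consider a
  leaf $w$ of $s$. Some letter $i$ appears in $w$ at least $\ell$ times.
  Place $a_i$ at $w$ and follow the path from $w$ to the root. By
  idempotency, a subtree hanging off this path can be given any value by
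  placing that value at all its leaves. We can therefore keep the
  current value at any node, and apply an arbitrary $i$-translation at
  any node entered from its child number $i$. So the other leaves can be
  filled in to produce $b_i$ at the root.

  These fillings, one for each leaf $w$, are the rows of a matrix that
  satisfies~(4) for $s$ and $\G\relpow m$. Theorem~\ref{main} now gives
  a loop in $\G\relpow m$, a contradiction.
\end{proof}

\section{Conclusion}
\label{conclusion}

The simplification has a quantitative price. For $n\geq2$ we perform up
to $n^{K!+1}$ rounds, and the resulting star power has depth
$O(Kn^{K!+1})$, whereas the depth in~\cite{Local} is $O(Kn^{3K-3})$.
Theorem~\ref{main} makes no claim about this depth.

The repair step uses only that any two vertices of $\HH$ can be joined
by a walk of length $K$. It would be interesting to know whether a
similar step helps with the questions on pairs of digraphs and on
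hypergraphs raised in~\cite{Local}.

\begin{thebibliography}{9}

\bibitem{BKN}
L.~Barto, M.~Kozik and T.~Niven,
The CSP dichotomy holds for digraphs with no sources and no sinks (a
positive answer to a conjecture of Bang-Jensen and Hell),
\emph{SIAM J. Comput.} 38 (2009), 1782--1802.

\bibitem{BKTV}
L.~Barto, M.~Kozik, J.~Tan and M.~Valeriote,
Sensitive instances of the constraint satisfaction problem,
arXiv:2005.00266.

\bibitem{Boyle}
M.~Boyle,
Lower entropy factors of sofic systems,
\emph{Ergodic Theory Dynam. Systems} 3 (1983), 541--557.

\bibitem{BMP}
R.~Brice\~no, K.~McGoff and R.~Pavlov,
Factoring onto $\Z^d$ subshifts with the finite extension property,
\emph{Proc. Amer. Math. Soc.} 146 (2018); arXiv:1611.03570.

\bibitem{Golomb}
S.~W.~Golomb,
\emph{Shift Register Sequences}, Holden-Day, 1967.

\bibitem{Krieger}
W.~Krieger,
On the subsystems of topological Markov chains,
\emph{Ergodic Theory Dynam. Systems} 2 (1982), 195--202.

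\bibitem{Weakest}
M.~Ol\v s\'ak,
The weakest nontrivial idempotent equations,
\emph{Bull. Lond. Math. Soc.} 49 (2017), 1028--1047.

\bibitem{Local}
M.~Ol\v s\'ak,
The local loop lemma,
\emph{Algebra Universalis} 81 (2020), article 14.
Our references are to the 2019 preprint, arXiv:1902.08791.

\bibitem{PS}
L.~Poirier and V.~Salo,
Contractible subshifts,
arXiv:2401.16774.

\end{thebibliography}

\end{document}
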